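\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalheight=23 true cm, totalwidth=16 true cm]{geometry}

\title[The decomposition theorem for \'etale difference algebraic groups]{A short proof of the decomposition theorem for \'etale difference algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L15, 12H10, 37B10}
\keywords{Difference algebraic group, expansive endomorphism, full shift, Jordan--H\"older theorem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theononumber}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\s}{\sigma}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\NN}{\mathsf{N}}
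\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\so}{{\sigma o}}
\newcommand{\tw}[2]{{}^{#1}\!#2}

\begin{document}

\begin{abstract}
We give a short proof of Wibmer's Jordan--H\"older theorem for \'etale difference algebraic groups over an arbitrary difference field. The subnormal series is written down explicitly from the forward images of one open subgroup, with no induction on the group. Uniqueness follows by computing the composition factors of a finite group in two ways, and this also identifies the factors of the series.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with an endomorphism $\s$. An affine difference algebraic group over $k$ is a matrix group defined by polynomial equations in the entries and their transforms under $\s$. It is called \'etale if all elements of its coordinate ring are roots of separable polynomials over $k$. The basic infinite examples are the groups $[\s]_k\G$, obtained by reading the equations of an \'etale algebraic group $\G$ as difference equations. Wibmer \cite{Wib24} showed that, apart from a finite group at the top and another at the bottom, every \'etale difference algebraic group is an iterated extension of such examples. The purpose of this note is to give a short proof of his theorem.

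\begin{theononumber}[Theorem \ref{theo: main}]
Every \'etale difference algebraic group $G$ over $k$ has a subnormal series $G\supseteq G_1\supseteq\cdots\supseteq G_n\supseteq 1$ of difference algebraic subgroups such that
\begin{itemize}
\item $G_1$ is the $\s$-identity component $G^\so$,
\item $G_i/G_{i+1}\simeq[\s]_k\G_i$ for $1\le i<n$, with $\G_i$ a $\s$-stably simple \'etale algebraic group,
\item $G_n$ is $\s$-infinitesimal.
\end{itemize}
Any two such series have the same length, and their groups $\G_i$ agree up to order and $\s$-stable equivalence.
\end{theononumber}

The terminology is recalled in Section \ref{sec: prelim}. The proof takes place in the profinite group $\GG$ of points of $G$ over a separable closure of $k$, on which $\s$ acts as an endomorphism. We choose an open normal subgroup $U$ with $\bigcap_i\s^{-i}(U)=1$ and $U\subseteq\s(U)$. The chain $U\subseteq\s(U)\subseteq\s^2(U)\subseteq\cdots$ stops because $U$ has finite index, and we refine it to a chain $(W_j)$ with $\s$-stably simple factors. For large $r$, the groups
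$$\GG_j=\bigcap_{i\ge r}\s^{-i}(W_j)$$
form the required series, once repetitions are deleted. For uniqueness, we show that the factors of any series as in the theorem are the composition factors of the finite group $\ker(\s^{r+1})/\ker(\s^r)$ for large $r$, up to $\s$-stable equivalence.

\medskip

The proof in \cite[Section 6]{Wib24} is an induction on the limit degree. It needs an analysis of minimal substandard embeddings and a procedure for moving $\s$-infinitesimal factors down a series. Its uniqueness part needs a Schreier refinement theorem and a description of the normal subgroups and quotients of $[\s]_k\G$, with separate arguments for commutative and non-commutative $\G$. The version without Galois action in \cite{Wib20} also rests on induction on the limit degree and on Schreier refinement. None of these steps occurs here, and no result of either paper is assumed. Besides the definitions, we use only the Galois theory of \'etale algebras, the local finiteness of Hopf algebras, and the Jordan--H\"older theorem for finite groups with operators.

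Several ideas come from earlier work. The passage to profinite groups is due to Wibmer \cite[Section 5]{Wib24} and Toma\v{s}i\'c--Wibmer \cite{TW22}; we include a proof of the part we need. For expansive automorphisms, the decomposition into shifts goes back to Kitchens \cite{Kit87}, and the Jordan--H\"older theorem is due to Willis \cite[Section 6]{Wil14}. The groups $\s(U)/U$ and $\ker(\s)U/U$ are the follower and predecessor groups in Kitchens' argument. Lemma \ref{lemma: U} is a case of the first step of Willis' tidying procedure \cite{Wil94,Wil15}, and it expresses the known fact that group shifts are of finite type. The idea of filtering a group shift in one stroke, so that the quotients are direct products of finite groups, is taken from the granule decompositions of group codes of Forney and Trott \cite{FT93,FT04}. What this note contributes is the filtration above, the short verification in Lemma \ref{lemma: shift}, and the count in Lemma \ref{lemma: count}. The Jordan--H\"older theorems of \cite{Wib21,McG26}, whose factors are almost-simple and unique up to isogeny, are different statements.

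\medskip

Section \ref{sec: prelim} fixes the notation, and Section \ref{sec: points} translates the notions in the theorem into group theory. In Section \ref{sec: component} we construct $U$ and use it to describe $G^\so$. The theorem is proved in Section \ref{sec: decomposition}.

\section{Preliminaries and notation}\label{sec: prelim}

Throughout, $k$ is any field with an endomorphism $\s$, which need not be surjective. Algebras are commutative, and $0\in\nn$.

\subsection{Difference algebraic groups}

A \emph{$k$-$\s$-algebra} is a $k$-algebra with a ring endomorphism $\s$ extending that of $k$. It is \emph{finitely $\s$-generated} if it is generated by $\bigcup_{i\in\nn}\s^i(B)$ for a finite set $B$. A \emph{$\s$-algebraic group} $G$ is a group functor on $k$-$\s$-algebras represented by a finitely $\s$-generated $k$-$\s$-algebra $k\{G\}$. So $k\{G\}$ is a Hopf algebra whose structure maps commute with $\s$. The \emph{$\s$-closed subgroups} of $G$ correspond to the Hopf ideals stable under $\s$. Kernels of morphisms are normal $\s$-closed subgroups. A morphism $G\to H$ identifies $H$ with $G/N$ precisely when its kernel is $N$ and $k\{H\}\to k\{G\}$ is injective \cite[Theorem 3.3]{Wib21}.

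We write $\tw{\s^i}{T}=T\otimes_kk$ and $\tw{\s^i}{\G}$ for the base change of a $k$-algebra $T$ and of an algebraic group $\G$ along $\s^i\colon k\to k$. The $\s$-algebraic group $[\s]_k\G$ has coordinate ring $\bigotimes_{i\in\nn}\tw{\s^i}{k[\G]}$, where $\s^i$ sends $f\in k[\G]$ to the element $f\otimes 1$ of the $i$-th factor.

A $k$-algebra is \emph{ind-\'etale} if it is a union of \'etale subalgebras. A $\s$-algebraic group $G$ is
\begin{itemize}
\item \emph{\'etale} (or $\s$-\'etale) if $k\{G\}$ is ind-\'etale;
\item \emph{strongly $\s$-\'etale} if $k\{G\}$ is an \'etale algebra and the map $\tw{\s}{k\{G\}}\to k\{G\}$ given by $f\otimes\lambda\mapsto\s(f)\lambda$ is injective (see \cite[Prop. 1.2]{TW18} for equivalent forms of the last condition);
\item \emph{$\s$-infinitesimal} if $G(R)=1$ for every $k$-$\s$-algebra $R$ on which $\s$ is injective.
\end{itemize}
The \emph{$\s$-identity component} $G^\so$ is the kernel of the universal morphism from $G$ to a strongly $\s$-\'etale group. In other words, it is the smallest kernel of a morphism from $G$ to such a group.

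An \'etale algebraic group $\G\ne1$ is \emph{$\s$-stably simple} if no $\tw{\s^i}{\G}$ has a normal closed subgroup other than $1$ and itself. Two \'etale algebraic groups $\G$ and $\cH$ are \emph{$\s$-stably equivalent} if $\tw{\s^i}{\G}\simeq\tw{\s^j}{\cH}$ for some $i,j\in\nn$.

\subsection{Galois theory}\label{subsec: Galois}

Let $k_s$ be a separable closure of $k$ and let $\Gamma=\operatorname{Gal}(k_s/k)$. Fix an extension of $\s$ to $k_s$. A \emph{profinite $\Gamma$-space} is a projective limit of finite sets with continuous $\Gamma$-action, and a \emph{$\Gamma$-group} is a group object among such spaces.

We use Grothendieck's form of Galois theory \cite[Theorem 3.5.8]{BJ01}, \cite[6.3, 6.4]{Wat79}. The functor
$$T\rightsquigarrow X(T)=\Hom_k(T,k_s)$$
is an anti-equivalence from ind-\'etale $k$-algebras to profinite $\Gamma$-spaces. Writing $f(x)=x(f)$ identifies $T\otimes_kk_s$ with the algebra of locally constant maps $X(T)\to k_s$, and $T$ with the subalgebra of equivariant ones. In particular, $X$ turns tensor products into products and interchanges injections and surjections. Moreover, $\G\rightsquigarrow\G(k_s)$ is an equivalence from \'etale algebraic groups to finite $\Gamma$-groups.

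\section{The group of points of an \'etale difference algebraic group}\label{sec: points}

In this section we add $\s$ to the equivalence of Section \ref{subsec: Galois}.

Let $R$ be an ind-\'etale $k$-$\s$-algebra and let $x\in X(R)$. Any $f\in R$ is a root of a polynomial $\prod(t-a_j)\in k[t]$ with $a_j\in k_s$. Then $x(\s(f))$ is a root of $\prod(t-\s(a_j))$, so it lies in $\s(k_s)$. Hence there is a unique $\s(x)\in X(R)$ with $\s\circ\s(x)=x\circ\s$, that is,
\begin{equation}\label{eq: duality}
\s(f)(x)=\s\big(f(\s(x))\big)\qquad\text{for all }f\in R.
\end{equation}
The map $x\mapsto\s(x)$ is continuous, because \eqref{eq: duality} shows that its composite with each $f$ is locally constant. For $R=k_s$ we get a map $\s\colon\Gamma\to\Gamma$ with $\s\circ\s(\tau)=\tau\circ\s$. The uniqueness of $\s(x)$ gives
\begin{equation}\label{eq: compatible}
\s(\tau x)=\s(\tau)\,\s(x)\qquad\text{for }\tau\in\Gamma,\ x\in X(R).
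\end{equation}
In particular, $\s$ is an endomorphism of $\Gamma$.

Conversely, let $T$ be an ind-\'etale $k$-algebra, and let $\s$ be a continuous self-map of $X(T)$ satisfying \eqref{eq: compatible}. Then the right-hand side of \eqref{eq: duality} is locally constant and equivariant in $x$, so \eqref{eq: duality} makes $T$ a $k$-$\s$-algebra. Formula \eqref{eq: duality} also shows that a morphism of algebras commutes with $\s$ if and only if the dual map does. Passing to group objects, we find that ind-\'etale $k$-$\s$-Hopf algebras are anti-equivalent to \emph{$\Gamma$-$\s$-groups}, i.e., $\Gamma$-groups with a continuous endomorphism $\s$ satisfying \eqref{eq: compatible}. For \'etale $\s$-algebraic groups $G,H,\ldots$ we denote the $\Gamma$-$\s$-groups $X(k\{G\}),X(k\{H\}),\ldots$ by $\GG,\HH,\ldots$.

For a finite $\Gamma$-group $A$, let $\tw{\s^i}{A}$ be the group $A$ with $\tau$ acting as $\s^i(\tau)$. The \emph{full shift} $A^\nn$ is the $\Gamma$-group $\prod_{i\in\nn}\tw{\s^i}{A}$ with the endomorphism $\s(a_0,a_1,\ldots)=(a_1,a_2,\ldots)$. For a subgroup $W$ of a $\Gamma$-$\s$-group we put
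$$W^\flat=\bigcap_{i\in\nn}\s^{-i}(W).$$

\begin{lemma}\label{lemma: dictionary}
Let $G$ be an \'etale $\s$-algebraic group.
\begin{enumerate}
\item[(a)] The $\s$-closed subgroups of $G$ are \'etale and correspond to the closed subgroups of $\GG$ stable under $\s$ and $\Gamma$. For $H$ \'etale, a morphism $G\to H$ identifies $H$ with $G/N$ if and only if $\GG\to\HH$ is surjective with kernel $\NN$.
\item[(b)] If the \'etale algebraic group $\G$ corresponds to $A$, then $\tw{\s^i}{\G}$ corresponds to $\tw{\s^i}{A}$, and $[\s]_k\G$ is \'etale and corresponds to $A^\nn$.
\item[(c)] $G$ is strongly $\s$-\'etale if and only if $\GG$ is finite and $\s\colon\GG\to\GG$ is bijective.
\item[(d)] $G$ is $\s$-infinitesimal if and only if $\s^r(\GG)=1$ for some $r$.
\item[(e)] $\GG$ has an open normal $\Gamma$-stable subgroup $U$ with $U^\flat=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Quotients of $k\{G\}$ by $\s$-stable ideals are ind-\'etale and finitely $\s$-generated. The claims follow because $X$ preserves kernels and interchanges injections and surjections.

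(b) For an \'etale algebra $T$ and $x\in X(T)$, define $x'\in X(\tw{\s}{T})$ by $x'(f\otimes\lambda)=\s(x(f))\lambda$. The map $x\mapsto x'$ is injective, hence bijective by counting. It is natural in $T$ and satisfies $(\s(\tau)x)'=\tau x'$. This gives the first claim. So the points of $[\s]_k\G$ form the $\Gamma$-group $\prod\tw{\s^i}{A}$, the components $x_i$ of a point $x$ being given by $x(\s^i(f))=\s^i(x_i(f))$ for $f\in k[\G]$. By \eqref{eq: duality}, $x_i$ is the restriction of $\s^i(x)$ to $k[\G]$. Thus $\s$ acts as the shift.

(c) The algebra $k\{G\}$ is \'etale if and only if $\GG$ is finite. In that case the map dual to $\tw{\s}{k\{G\}}\to k\{G\}$ is $x\mapsto\s(x)'$. So the former is injective if and only if $\s$ is surjective on $\GG$.

For the last two parts, let $\m$ be the kernel of the counit of $k\{G\}=k\oplus\m$, and choose a finite $\s$-generating set $B\subseteq\m$. The sets $\s^i(B)$ together generate the ideal $\m$.

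(d) By \eqref{eq: duality}, $\s^r(\GG)=1$ is equivalent to $\s^r(\m)=0$. If this holds and $\s$ is injective on $R$, then every element of $G(R)$ kills $\m$, so $G(R)=1$. Conversely, $\s$ is injective on $R=k\{G\}/\bigcup_r\ker(\s^r)$. If $G(R)=1$, the projection onto $R$ kills $\m$. Then $\s^r(B)=0$ for some $r$, and so $\s^r(\m)=0$.

(e) The set $B$ lies in a finitely generated Hopf subalgebra $k[\G]$ of $k\{G\}$ \cite[3.3]{Wat79}, which is \'etale. Let $U$ be the kernel of $\GG\to\G(k_s)$. The elements of $B$ vanish on $U$. By \eqref{eq: duality}, all the $\s^i(B)$ vanish on $U^\flat$. Hence $U^\flat=1$.
\end{proof}

By (b), we may speak of $\s$-stable simplicity and $\s$-stable equivalence of finite $\Gamma$-groups. Thus $A\neq1$ is $\s$-stably simple if and only if $1$ and $A$ are its only normal subgroups that are stable under some $\s^i(\Gamma)$.

\section{The difference identity component}\label{sec: component}

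From now on $G$ is an \'etale $\s$-algebraic group, and $K_r$ denotes the kernel of $\s^r\colon\GG\to\GG$. The groups $\s^r(\Gamma)$ decrease with $r$. So \eqref{eq: compatible} has the following consequences for a subgroup $W$ of $\GG$, which we use freely.
\begin{itemize}
\item If $W$ is $\Gamma$-stable, then $\s^i(W)$ is $\s^r(\Gamma)$-stable for $i\le r$.
\item If $W$ is $\s^r(\Gamma)$-stable, then $\s^{-i}(W)$ is $\Gamma$-stable for $i\ge r$.
\end{itemize}
In particular, $K_r$ is $\Gamma$-stable. It is also finite: $K_1$ meets the open subgroup of Lemma \ref{lemma: dictionary}(e) trivially, and $\s^r$ embeds $K_{r+1}/K_r$ in $K_1$.

\begin{lemma}\label{lemma: U}
$\GG$ has an open normal $\Gamma$-stable subgroup $U$ with $U^\flat=1$ and $U\subseteq\s(U)$.
\end{lemma}

\begin{proof}
Among the subgroups $U$ as in Lemma \ref{lemma: dictionary}(e), choose one for which $[U:U\cap\s^{-1}(U)]$ is minimal. Each $U_n=\bigcap_{i=0}^n\s^{-i}(U)$ is again such a subgroup, and $U_n\cap\s^{-1}(U_n)=U_{n+1}$. The maps $U_{n+1}/U_{n+2}\to U_n/U_{n+1}$ induced by $\s$ are injective, so by minimality they are all bijective. Hence $U_n\subseteq\s(U)U_{n+1}$ for all $n$, and therefore $U\subseteq\s(U)U_n$ for all $n$. As $\bigcap U_n=1$, compactness gives $U\subseteq\s(U)$.
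\end{proof}

Fix such a $U$, and keep the notation $U_n$. Since $U$ has finite index, the chain $U\subseteq\s(U)\subseteq\s^2(U)\subseteq\cdots$ becomes stationary. Its final term $V$ satisfies $\s(V)=V$.

\begin{lemma}\label{lemma: component}
For all large $r$, the group $G^\so$ corresponds to $N=\s^{-r}(V)$, and $\s^{-1}(N)=N$.
\end{lemma}

\begin{proof}
For large $r$ we have $\s^{-r}(V)=\s^{-r}(\s^r(U))=UK_r$. The groups $UK_r$ increase, so they are eventually constant. Thus $N$ is open, normal and $\Gamma$-stable, and $\s^{-1}(N)=N$. So $\s$ is bijective on the finite group $\GG/N$, which therefore corresponds to a strongly $\s$-\'etale group.

Let $M\subseteq\GG$ be the kernel of any morphism to a strongly $\s$-\'etale group. By Lemma \ref{lemma: dictionary}(c), $M$ is open and $\s^{-1}(M)=M$. Hence $K_r\subseteq M$, and $U_n\subseteq M$ for some $n$ by compactness. Every element of $U$ has a preimage in $U$, so $U\subseteq\s^n(U_n)\subseteq M$. Thus $N\subseteq M$.
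\end{proof}

\section{The decomposition theorem}\label{sec: decomposition}

\subsection{Full shifts} The following lemma produces all the factors of the series.

\begin{lemma}\label{lemma: shift}
Let $W\unlhd W'$ be open subgroups of $\GG$ with $W'\subseteq\s(W)$, and let $B$ be the image of $K_1\cap W'$ in $W'/W$. Then $g\mapsto(\s^i(g)W)_{i\in\nn}$ is a continuous homomorphism from $(W')^\flat$ onto $B^\nn$ with kernel $W^\flat$.
\end{lemma}

\begin{proof}
Let $g\in(W')^\flat$. Then $\s(g)=\s(w)$ for some $w\in W$, so $gw^{-1}\in K_1\cap W'$ and $gW\in B$. The same applies to each $\s^i(g)$. So the map takes values in $B^\nn$, and its kernel is $W^\flat$ by definition.

Let $b\in K_1\cap W'$ and $n\in\nn$. Every element of $W'$ has a preimage in $W$. Taking $n$ successive preimages, we find $g$ with $\s^n(g)=b$ and $g,\ldots,\s^{n-1}(g)\in W$. Then $g\in(W')^\flat$, and its image has $bW$ in position $n$ and $1$ elsewhere. Such sequences generate a dense subgroup of $B^\nn$. Since $(W')^\flat$ is compact, the map is onto.
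\end{proof}

\subsection{Composition factors}

\begin{lemma}\label{lemma: factors}
Let $A$ be a finite $\Gamma$-group. For all large $t$, the group $\tw{\s^t}{A}$ has a subnormal series of $\Gamma$-stable subgroups, ending in $1$, whose factors are $\s$-stably simple. The formal sum $[A]$ of the $\s$-stable equivalence classes of these factors depends only on $A$. Moreover, $[\tw{\s}{A}]=[A]$, and $[A]=[A']+[A/A']$ for every $\Gamma$-stable normal subgroup $A'$.
\end{lemma}

\begin{proof}
Among the subnormal series of $A$ without repetitions whose terms are stable under some $\s^t(\Gamma)$, take a longest one. It has no proper refinement of the same kind, which proves the first claim. A series that works for $t$ also works for $t+1$, with equivalent factors. So any two can be compared as composition series of the same $\Gamma$-group, and the Jordan--H\"older theorem for groups with operators \cite[Ch. I, \S4.7]{Bou} shows that $[A]$ is well defined. The first identity is then clear. The second follows by concatenating series for $A'$ and $A/A'$.
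\end{proof}

\begin{lemma}\label{lemma: count}
Let $G^\so=H_1\supseteq\cdots\supseteq H_m$ be $\s$-closed subgroups, each normal in the preceding one. Assume that $H_m$ is $\s$-infinitesimal and that $\HH_i/\HH_{i+1}\simeq C_i^\nn$ for finite $\Gamma$-groups $C_i$. Then
$$[C_1]+\cdots+[C_{m-1}]=[K_{r+1}/K_r]\qquad\text{for all large }r.$$
\end{lemma}

\begin{proof}
Put $E=\HH_m$ and $P_r=\s^{-r}(E)$. By Lemma \ref{lemma: dictionary}(d), $E$ lies in some $K_s$, so $P_r$ is a finite $\Gamma$-group. We have $E\subseteq P_r\subseteq\HH_1$, since $\s^{-1}(\HH_1)=\HH_1$ by Lemma \ref{lemma: component}. We compute $[P_r]$ in two ways.

As $\s^r$ is surjective on a full shift, $\HH_i=\s^r(\HH_i)\HH_{i+1}$. By descending induction on $i$, we get $\HH_i=\s^r(\HH_i)E$. The group $(P_r\cap\HH_i)/(P_r\cap\HH_{i+1})$ embeds in the kernel of $\s^r$ on $\HH_i/\HH_{i+1}$, and we claim that it is the whole kernel. Indeed, let $h\in\HH_i$ with $\s^r(h)\in\HH_{i+1}$. Then $\s^r(h)\in\s^r(h')E$ for some $h'\in\HH_{i+1}$, and $h'^{-1}h$ is an element of $P_r\cap\HH_i$ in the class of $h$. The kernel of $\s^r$ on $C_i^\nn$ is $\prod_{j<r}\tw{\s^j}{C_i}$. Therefore
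$$[P_r]=[E]+r\big([C_1]+\cdots+[C_{m-1}]\big).$$

On the other hand, $\s^r$ identifies $P_r/K_r$ with $E\cap\s^r(\GG)$, where $\tau$ acts as $\s^r(\tau)$. These subgroups of the finite group $E$ decrease with $r$, so they are eventually constant. Hence $P_{r+1}/K_{r+1}\simeq\tw{\s}{(P_r/K_r)}$ for large $r$, and
\[
[C_1]+\cdots+[C_{m-1}]=[P_{r+1}]-[P_r]=[K_{r+1}]-[K_r]=[K_{r+1}/K_r].\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness}

\begin{theo}[Wibmer]\label{theo: main}
An \'etale $\s$-algebraic group $G$ has a subnormal series
$$G\supseteq G_1\supseteq\cdots\supseteq G_n\supseteq1$$
of $\s$-closed subgroups in which $G_1=G^\so$, the group $G_n$ is $\s$-infinitesimal, and $G_i/G_{i+1}\simeq[\s]_k\G_i$ with $\G_i$ a $\s$-stably simple \'etale algebraic group for $1\le i<n$.

For any other series $G\supseteq H_1\supseteq\cdots\supseteq H_m\supseteq 1$ of this kind, with factors $[\s]_k\cH_i$, we have $m=n$, and after reordering $\cH_i$ is $\s$-stably equivalent to $\G_i$ for all $i$.
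\end{theo}

\begin{proof}
\emph{Existence.} Choose $r$ so large that $\s^r(U)=V$ and Lemma \ref{lemma: component} applies. Since $U$ is normal in $\s(U)$, the chain
$$V=\s^r(U)\supseteq\cdots\supseteq\s(U)\supseteq U$$
is subnormal. Its terms are open and stable under $\s^r(\Gamma)$. Apply Lemma \ref{lemma: factors} to its factors, with $\tau$ acting as $\s^r(\tau)$. After increasing $r$, we obtain a refinement
$$V=W_1\rhd W_2\rhd\cdots\rhd W_l=U$$
by $\s^r(\Gamma)$-stable subgroups such that each $A_j=W_j/W_{j+1}$, with $\tau$ acting as $\s^r(\tau)$, is $\s$-stably simple. For each $j$ there is an $i$ with $\s^i(U)\subseteq W_{j+1}\subseteq W_j\subseteq\s^{i+1}(U)$. Hence $W_j\subseteq\s(W_{j+1})$. Define
$$\GG_j=\s^{-r}(W_j^\flat)=\bigcap_{i\ge r}\s^{-i}(W_j).$$
This subgroup is closed and stable under $\s$ and $\Gamma$, so it corresponds to a $\s$-closed subgroup $G_j$ of $G$. As $V^\flat=V$, Lemma \ref{lemma: component} gives $G_1=G^\so$. As $U^\flat=1$, we have $\GG_l=K_r$, so $G_l$ is $\s$-infinitesimal.

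Let $B_j$ be the image of $K_1\cap W_j$ in $A_j$. It is normal and $\Gamma$-stable, so $B_j=1$ or $B_j=A_j$. Since $W_j^\flat\subseteq V=\s^r(V)$, the map $\s^r$ sends $\GG_j$ onto $W_j^\flat$. By Lemma \ref{lemma: shift},
$$\GG_j\longrightarrow B_j^\nn,\qquad g\longmapsto\big(\s^{r+i}(g)W_{j+1}\big)_{i\in\nn}$$
is surjective with kernel $\GG_{j+1}$. It commutes with $\s$, and it is $\Gamma$-equivariant by \eqref{eq: compatible}. By Lemma \ref{lemma: dictionary}(a) and (b), either $G_j=G_{j+1}$, or $G_{j+1}$ is normal in $G_j$ with quotient $[\s]_k\G_j$, where $\G_j(k_s)=A_j$. Deleting repetitions gives the required series.

\emph{Uniqueness.} Applying Lemma \ref{lemma: count} to both series, with the same large $r$, gives
$$\sum_{i=1}^{n-1}[\G_i(k_s)]=[K_{r+1}/K_r]=\sum_{i=1}^{m-1}[\cH_i(k_s)].$$
Each summand on the left and on the right is a single $\s$-stable equivalence class. Hence $m=n$, and the classes agree up to order.
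\end{proof}

We end by carrying out the construction for a group considered in \cite[Section 6]{Wib24}, where it is adapted from \cite{Kit87}.

\begin{ex}
Assume that $\operatorname{char}k\ne2$, and let $G\le\mathbb{G}_m^2$ be defined by $g^4=h^2=1$ and $\s(h)=g^2h$. Then $\GG$ consists of the sequences $(g_i,h_i)_{i\in\nn}$ in $\mu_4(k_s)\times\mu_2(k_s)$ with $h_{i+1}=g_i^2h_i$. We may take $U=\{g_0=h_0=1\}$. Then $\s(U)=\{h_0=1\}$ and $\s^2(U)=\GG$. With $r=2$, the refined chain is
$$\GG\ \rhd\ \{h_0=1\}\ \rhd\ \{g_0^2=h_0=1\}\ \rhd\ U.$$
The kernel $K_1$ is cyclic of order four, and $B_1,B_2,B_3$ have orders $2,1,2$. After deleting the repetition we obtain
$$G=G^\so\ \supseteq\ \{\s^2(h)=1\}\ \supseteq\ \{\s^2(g)=\s^2(h)=1\}\ \supseteq\ 1,$$
with two factors $[\s]_k\mu_2$. These match the two composition factors of $K_{r+1}/K_r$, as Lemma \ref{lemma: count} requires.
\end{ex}

\begin{thebibliography}{McG26}

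\bibitem[BJ01]{BJ01} F. Borceux and G. Janelidze, \emph{Galois theories}, Cambridge Stud. Adv. Math. 72, Cambridge University Press, 2001.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Algebra I, Chapters 1--3}, Springer, 1989.

\bibitem[FT93]{FT93} G. D. Forney, Jr. and M. D. Trott, The dynamics of group codes: state spaces, trellis diagrams, and canonical encoders, \emph{IEEE Trans. Inform. Theory} 39 (1993), 1491--1513.

\bibitem[FT04]{FT04} G. D. Forney, Jr. and M. D. Trott, The dynamics of group codes: dual abelian group codes and systems, \emph{IEEE Trans. Inform. Theory} 50 (2004); arXiv:cs/0408038.

\bibitem[Kit87]{Kit87} B. Kitchens, Expansive dynamics on zero-dimensional groups, \emph{Ergodic Theory Dynam. Systems} 7 (1987), 249--261.

\bibitem[McG26]{McG26} O. McGrath, A Jordan--H\"older theorem for affine partial difference algebraic groups, arXiv:2612.29070.

\bibitem[TW18]{TW18} I. Toma\v{s}i\'c and M. Wibmer, Strongly \'etale difference algebras and Babbitt's decomposition, \emph{J. Algebra} 504 (2018), 10--38.

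\bibitem[TW22]{TW22} I. Toma\v{s}i\'c and M. Wibmer, Difference Galois theory and dynamics, \emph{Adv. Math.} 402 (2022), 108328.

\bibitem[Wat79]{Wat79} W. C. Waterhouse, \emph{Introduction to affine group schemes}, Grad. Texts in Math. 66, Springer, 1979.

\bibitem[Wib20]{Wib20} M. Wibmer, Expansive dynamics on profinite groups, arXiv:2008.00755.

\bibitem[Wib21]{Wib21} M. Wibmer, Almost-simple affine difference algebraic groups, \emph{Math. Z.} 299 (2021), 473--526.

\bibitem[Wib24]{Wib24} M. Wibmer, \'Etale difference algebraic groups, \emph{Ann. Inst. Fourier} 74 (2024), no. 4, 1451--1519; arXiv:2108.04544.

\bibitem[Wil94]{Wil94} G. A. Willis, The structure of totally disconnected, locally compact groups, \emph{Math. Ann.} 300 (1994), 341--363.

\bibitem[Wil14]{Wil14} G. A. Willis, The nub of an automorphism of a totally disconnected, locally compact group, \emph{Ergodic Theory Dynam. Systems} 34 (2014), 1365--1394; arXiv:1112.4239.

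\bibitem[Wil15]{Wil15} G. A. Willis, The scale and tidy subgroups for endomorphisms of totally disconnected locally compact groups, \emph{Math. Ann.} 361 (2015), 403--442; arXiv:1312.1506.

\end{thebibliography}

\end{document}
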